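\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{residuelemma}[theorem]{Residue lemma}
\newtheorem{genuslemma}[theorem]{Genus lemma}
\newtheorem{bundlelemma}[theorem]{Bundle lemma}

\def\proofend{\hbox to 1em{\hss}\hfill $\blacksquare $\bigskip }
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\eps{\varepsilon}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{The $\hat A$-genus and Pontryagin numbers of $\pi_2$-finite manifolds with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
In this note we decide whether nonnegative sectional curvature forces the $\hat A$-genus of a $\pi_2$-finite $S^1$-manifold to vanish. In large dimensions we also determine all linear combinations of Pontryagin numbers which are bounded on such manifolds. These questions come from the theory of positive quaternionic K\"ahler manifolds (QK-manifolds), and we first recall how. All manifolds are closed, connected and oriented.

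On a spin manifold the $\hat A$-genus obstructs positive scalar curvature (Lichnerowicz) and nontrivial $S^1$-actions (Atiyah--Hirzebruch \cite{AH}). Both statements fail for $\C P^{2k}$. On the other hand, $\hat A$ vanishes on all symmetric positive QK-manifolds with finite second homotopy group, including the non-spin ones (\cite{BH}, Th. 23.3). Hayde\'e and Rafael Herrera \cite{HH} asserted that finiteness of $\pi_2$ can replace the spin condition in the Atiyah--Hirzebruch theorem. They used this to approach the LeBrun--Salamon conjecture, according to which positive QK-manifolds are symmetric.

Amann and Dessai \cite{AD} refuted the assertion by equivariant surgery on $\C P^{2k}$ (see \cite{AD2} for a corrected proof). Wiemeler \cite{W} extended the construction to other first and second homotopy groups. The LeBrun--Salamon conjecture was later proved in dimensions $12$ and $16$ by Buczy\'nski, Wi\'sniewski and Weber \cite{BWW}, and proofs in all dimensions have been given in the recent preprints \cite{OA,HLW}. These imply that $\hat A$ vanishes on $\pi_2$-finite positive QK-manifolds.

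Surgery gives no control over the sectional curvature. It therefore leaves open whether the vanishing on the symmetric examples reflects a general property of nonnegatively curved $\pi_2$-finite manifolds, or at least of biquotients. Without a condition on $\pi_2$ the situation is understood. The signature is bounded in each dimension by Gromov's Betti number theorem \cite{G}. Extending work of Dessai and Tuschmann \cite{DT}, Kotschick \cite{K} showed that its multiples are the only linear combinations of Pontryagin numbers bounded under nonnegative curvature. Herrmann and Weisskopf \cite{HW} studied the spin version of this problem. Kotschick's examples are products of complex projective spaces and bundles with such fibres, so they all have infinite $\pi_2$.

We will construct, in every dimension $4k\geq 16$, a simply connected biquotient $M_k$ with
$$\pi_2(M_k)\cong\Z/2\Z,\qquad \hat A(M_k)=\pm\frac{k+1}{4^{k+1}},$$
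and with an effective isometric action of a torus of rank $k-1$ (Theorem \ref{main1}). With these manifolds we then prove that Kotschick's theorem holds within the class of simply connected $\pi_2$-finite $S^1$-manifolds in every dimension $4k\geq44$ (Theorem \ref{main2}). The construction rests on the free action of $Spin(3)$ on nonzero spinors, which also underlies some of Eschenburg's biquotients \cite{E}. The use of bundles over $S^4$ to obtain unbounded families is taken from \cite{DT,K}.

We fix some notation. An odd power series $f(x)=x+\ldots$ over a $\Q$-algebra defines a genus $\varphi$ with characteristic series $x/f(x)$. If an oriented bundle $E$ of even rank has formal roots $e_i$, so that $e(E)=\prod e_i$, we put $f(E)=\prod f(e_i)=e(E)/\varphi(E)$. Let $L=Sp(1)$ act on $\H^N$ by scalar multiplication, and write $H^*(BL;\Q)=\Q[x^2]$, where $\pm x$ are the weights of $\H$. The following is an elementary case of nonabelian localization (cf. \cite{JK}).

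\begin{residuelemma}
Let $B$ be an $L$-manifold and let $E\subset B\times\H^N$ be a nonzero invariant oriented real subbundle of even rank. Then $L$ acts freely on the sphere bundle $S(E)$. For $M=S(E)/L$ and every equivariant cohomology class $\omega$ of $B$ we have
$$\omega[M]=\pm\Res_{x=0}\ x\int_B\frac{\omega}{e(E)}\,dx,\qquad
\varphi(M)=\pm\frac12\Res_{x=0}\ f(2x)\int_B\frac{\varphi(TB)}{f(E)}\,dx.$$
The sign depends only on the orientations.
\end{residuelemma}

\noindent{\bf Proof:} The action is free because it is free on $S(\H^N)$. Let $E'$ be the orthogonal complement of $E$. Then $e(E)e(E')=\pm x^{2N}$, so $e(E)$ becomes invertible once $x^2$ is inverted. The manifold $(B\times S(\H^N))/L$ is the part of the Borel construction lying over $\H P^{N-1}$. Orthogonal projection defines a transverse section of $E'$ on it with zero set $M$. Hence $\pm\omega[M]$ is the coefficient of $x^{2N-2}$ in $\int_B\omega\, e(E')$, which is the first formula.

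Stably, the sum of $TM$ and the adjoint bundle of $L$ is $TB\oplus E$. The second formula follows by taking $\omega=\varphi(TB)\varphi(E)f(2x)/2x$.\proofend

We now define the examples. Let $K\subset Spin(7)$ be the preimage of $SO(4)\times SO(3)$, so that $B=Spin(7)/K$ is the Grassmannian of oriented $4$-planes in $\R^7$. Under $K$ the spin representation $\Sigma\cong\R^8$ splits into two $4$-dimensional summands $\Sigma_+\oplus\Sigma_-$. We identify $L$ with a standard subgroup $Spin(3)\subset Spin(7)$. This is the group of unit elements of the even Clifford algebra $Cl_3^0\cong\H$, so $\Sigma\cong\H^2$ as an $L$-module. For $k\geq4$ put
$$M_k=\big(Spin(7)\times S(\Sigma_+\oplus\Sigma_+\oplus\H^{k-4})\big)\big/(L\times K),$$
where $(l,a)\in L\times K$ acts by
$$(b,v_1,v_2,v)\longmapsto(lba^{-1},av_1,av_2,lv).$$
The bundle $E_+=Spin(7)\times_K\Sigma_+$ is an invariant subbundle of $B\times\Sigma$, and $M_k=S(E_+\oplus E_+\oplus\H^{k-4})/L$. By the residue lemma the action is free, and $M_k$ is a manifold of dimension $4k$.

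Let $\mathcal C$ be the class of quotients $F=N/H$, where $N$ is a product of round spheres of dimension $\geq3$ and copies of $Spin(7)$ with a bi-invariant metric, and $H$ is a compact connected semisimple group acting freely and isometrically. Every such $F$ is a biquotient, and it has nonnegative curvature by O'Neill's formula. Since $N$ is $2$-connected, $F$ is simply connected and $\pi_2(F)\cong\pi_1(H)$ is finite. The class $\mathcal C$ is closed under products and contains all $M_k$ and $\H P^n$.

Suppose that $Sp(1)$ acts isometrically on $N$, commuting with $H$. Let $P_r\to S^4$ be the pullback of the Hopf bundle by a map of degree $r$, and put
$$X_r(F)=P_r\times_{Sp(1)}F.$$
Then $X_1(F)\in\mathcal C$. By Grove and Ziller (\cite{GZ}, Th. E and F), $P_r$ has a nonnegatively curved metric invariant under the principal action and under a commuting $Sp(1)$-action which is nontrivial on $S^4$. So $X_r(F)$ is simply connected, $\pi_2$-finite and nonnegatively curved, and it has an effective isometric $S^1$-action. The natural map $X_r(F)\to X_1(F)$ has degree $r$ and preserves stable tangent bundles. Thus
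\begin{equation}\label{linear}
[X_r(F)]=r\,[X_1(F)]\qquad\text{in }\Omega:=\Omega^{SO}_*\otimes\Q.
\end{equation}
For $F=M_k$ with $k\geq5$ we let $Sp(1)$ act by right multiplication on one summand of $\H^{k-4}$.

Let $\Phi:\Omega\to\Q[\delta,\eps]$ be the elliptic genus, defined by $f'^2=1-2\delta f^2+\eps f^4$ (see \cite{HBJ}). It gives the signature for $\delta=\eps=1$ and the $\hat A$-genus for $\delta=-1/8$, $\eps=0$, and $\Phi(\H P^2)=\eps$. We put $c=2\delta$ and $D=c^2-4\eps$. Writing $c=\lambda+\mu$ and $\eps=\lambda\mu$, we define polynomials in $c$ and $\eps$ by
$$s_n=\lambda^n+\mu^n,\qquad q_n=\lambda^n+\lambda^{n-1}\mu+\ldots+\mu^n.$$

\begin{genuslemma}
For suitable orientations,
$$\Phi(M_k)=\frac14\,\frac{\partial}{\partial c}\big(D^2q_{k-3}\big)\quad(k\geq4),\qquad
\Phi(X_1(M_k))=\frac14\,\frac{\partial}{\partial c}\big(D^2s_{k-2}\big)\quad(k\geq5).$$
\end{genuslemma}

\noindent{\bf Proof:} Put $g=1/f(x)^2$, $h=1/f(2x)$, $\alpha=g^2-\eps$ and $\beta=g^2-cg+\eps$. The differential equation for $f$ gives
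\begin{equation}\label{ode}
g'^2=4g\beta,\qquad g''=6g^2-4cg+2\eps,\qquad g'''=(12g-4c)g',
\end{equation}
and Euler's addition theorem gives
\begin{equation}\label{add}
h=-\frac{\alpha}{g'},\qquad \frac1{f(x+z)f(x-z)}=\frac{g-\eps f(z)^2}{1-g\,f(z)^2}=g+\alpha z^2+\ldots
\end{equation}

We compute $\rho=\int_B\varphi(TB)/f(E_+)^2$ by localization with respect to the maximal torus of $L$. Let $y_1,y_2$ be the roots of the tautological $4$-plane bundle $V$ and let $w$ be the root of $V^\perp$. Then $TB=V\otimes V^\perp$ has roots $y_1$, $y_2$, $y_1\pm w$, $y_2\pm w$, and $E_+$ has roots $(y_1+y_2\pm w)/2$. The torus rotates one plane $\Pi\subset\R^7$ with weight $2x$. It has two fixed point components in $B$.

The first component is the sphere $S^4$ of $4$-planes orthogonal to $\Pi$. Here $w=2x$, $y_1^2+y_2^2=0$ and $y_1y_2[S^4]=2$. With $\sigma=(y_1+y_2)/2$ we have $\sigma^2[S^4]=1$, and the contribution to $\rho$ is
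$$h^4\,g(x+\sigma)g(x-\sigma)[S^4]=h^4(gg''-g'^2).$$

The second component consists of the $4$-planes containing $\Pi$. It is the Grassmannian $Q$ of oriented $2$-planes in $\R^5$. Here $y_1=2x$, and with $y=y_2$ we have $w^2=-y^2$. The roots of $TQ$ are $y$ and $y\pm w$, so $p_1(Q)=y^2$ and $e(Q)=2y^3$. Since $\chi(Q)=4$ we get $y^3[Q]=2$. By (\ref{add}) the integrand is the product of
$$\varphi(TQ)=1+\tfrac c6y^2,\qquad h\,\big(h^2-(h^4-\eps)y^2\big)\qquad\text{and}\qquad g(x+\nu_+)g(x+\nu_-),$$
where $\nu_\pm=(y\pm w)/2$. As $\nu_++\nu_-=y$ and $\nu_+\nu_-=y^2/2$, the part of the last factor which is odd in $y$ equals $gg'y+(\frac14g'g''-\frac1{12}gg''')y^3$.

Adding the two contributions we obtain
$$f(2x)\rho=h^3\big(gg''-g'^2\big)+h^2\big(\tfrac12g'g''-\tfrac16gg'''+\tfrac c3gg'\big)-2(h^4-\eps)gg'.$$
By (\ref{ode}) the first two brackets are $2g\alpha$ and $g'\beta$. Substituting $h=-\alpha/g'$ gives
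$$f(2x)\rho=-\frac14\,G(g)\,g',\qquad G(g)=\frac{\alpha^4}{g\beta^2}-\frac{\alpha^2}{g}-8\eps g.$$
The identity $\alpha^2=\beta(\beta+2cg)+Dg^2$ shows that, up to a polynomial in $g$,
$$G(g)=\frac{4cDg^2}{\beta}+\frac{D^2g^3}{\beta^2}=\frac{\partial}{\partial c}\Big(\frac{D^2g^2}{\beta}\Big)=\frac{\partial}{\partial c}\Big(D^2\sum_{n\geq0}q_ng^{-n}\Big).$$
For a rational function $R$, the number $-\frac12\Res_{x=0}R(g)g'dx$ is the coefficient of $g^{-1}$ in the expansion of $R$ at infinity. So by the residue lemma $\pm4\Phi(M_k)$ is the coefficient of $g^{-1}$ in $g^{k-4}G(g)$. This is the first formula.

For $X_1(M_k)$ we apply the lemma over $S^4\times B$, with one summand $\H$ replaced by the Hopf bundle. Its roots are $x\pm z$ with $z^2[S^4]=\pm1$. By (\ref{add}) the factor $g^{k-4}$ is replaced by $g^{k-5}\alpha$. Since $q_{k-2}-\eps q_{k-4}=s_{k-2}$, the second formula follows.\proofend

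\begin{theorem}\label{main1}
For every $k\geq4$ the $4k$-dimensional biquotient $M_k$ is simply connected, has $\pi_2(M_k)\cong\Z/2\Z$, and carries a metric of nonnegative sectional curvature with an effective isometric $T^{k-1}$-action. Its $\hat A$-genus is $\pm(k+1)/4^{k+1}$.

For $k\geq6$ the $\hat A$-genus is unbounded on simply connected nonnegatively curved $4k$-manifolds with $\pi_2\cong\Z/2\Z$ and an effective isometric $S^1$-action.
\end{theorem}

\noindent{\bf Proof:} We have $M_k\in\mathcal C$ and $\pi_2(M_k)\cong\pi_1(K)\cong\Z/2\Z$. For $\eps=0$ the genus lemma reads $\Phi(M_k)=(k+1)c^k/4$, and $c=-1/4$ gives the $\hat A$-genus. In the same way, (\ref{linear}) and the genus lemma give $\hat A(X_r(M_{k-1}))=\pm r(k+1)/4^{k+1}$ for $k\geq6$. This proves the last statement.

Let $Spin(4)\subset Spin(7)$ be the standard subgroup commuting with $L$. The group $Spin(4)\times SO(2)\times Sp(k-4)$ has rank $k-1$ and acts isometrically on $M_k$, with $SO(2)$ rotating the two copies of $\Sigma_+$. The map
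$$M_k\to S(\Sigma\oplus\Sigma\oplus\H^{k-4})/L=\H P^{k-1},\qquad [b,v_1,v_2,v]\mapsto[bv_1,bv_2,v],$$
is equivariant. It is onto because $Spin(7)$ is transitive on orthonormal pairs in $\Sigma$. The action on $\H P^{k-1}$ has finite kernel, and hence so does the action on $M_k$.\proofend

To treat arbitrary Pontryagin numbers we have to control the kernel of $\Phi$. We grade $\Omega$ by one quarter of the dimension. Let $\mathcal J\subset\Omega$ be the linear span of all classes $[X_1(F)]$ with $F$ as above. It is closed under multiplication by members of $\mathcal C$, since $X_1(F)\times F'=X_1(F\times F')$. The difficulty is that we cannot multiply by $\C P^2$. The manifold $M_4$ will serve as a substitute for $(\C P^2)^4$.

\begin{bundlelemma}
The kernel $\mathcal I$ of $\Phi$ is contained in $\mathcal J$.
\end{bundlelemma}

\noindent{\bf Proof:} The series of the universal genus can be written uniquely as $f_0\cdot(1+\sum_{i\geq3}\zeta_if_0^{2i})$, where $f_0$ is an elliptic series with parameters $\delta,\eps$. This identifies $\Omega$ with $\Q[\delta,\eps,\zeta_3,\zeta_4,\ldots]$ and $\mathcal I$ with $(\zeta_3,\zeta_4,\ldots)$.

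The spaces $\H P^j$, $j\geq2$, have vanishing $\hat A$-genus, and together with $\delta$ they are polynomial generators of $\Omega$ (see \cite{HBJ}). So they generate the ideal $(\eps)+\mathcal I$. Since $\hat A(M_4)\neq0$, the ideal $\mathfrak q=(\delta^4,\eps)+\mathcal I$ is generated by members of $\mathcal C$ of positive dimension. By induction on the degree it therefore suffices to show that $\mathcal I\cap\mathcal J$ maps onto $\mathcal I/\mathfrak q\mathcal I$.

Fix a degree $k\geq3$. In this degree $\mathcal I/\mathfrak q\mathcal I$ has the basis $\delta^{k-i}\zeta_i$, $i_0\leq i\leq k$, where $i_0=\max(3,k-3)$. Put $U=\sinh^2x$. For a power series $\psi(U)=\sum_{i\geq1}\psi_iU^i$ let $\partial_\psi$ be the derivative at $\tau=0$ of the genus with
$$f(x)=\sinh x\cdot(1+\tau\psi(U)).$$
In degree $k$ it depends only on $\psi_1,\ldots,\psi_k$, and it does so linearly. The linear forms on $\mathcal I/\mathfrak q\mathcal I$ in degree $k$ are the $\partial_\psi$ with $\psi=\psi_{i_0}U^{i_0}+\ldots+\psi_kU^k$. We assume that such a form vanishes on $\mathcal I\cap\mathcal J$ and show that $\psi=0$.

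Let $\gamma_n$ be the Hopf bundle over $\H P^n$. We test $\partial_\psi$ on quaternionic projective bundles
$$Y=S(\gamma_1\oplus W)/L\longrightarrow S^4\times\H P^n,$$
where $W\neq0$ is a quaternionic vector bundle associated to $\gamma_n$. They have the form $X_1(F)$ with $F\in\mathcal C$. They also lie in $\mathcal I$. Indeed, by (\ref{add}) integration over $S^4$ produces a factor $\alpha$, and $f(2x)\alpha=-g'$. So $\Phi(Y)$ is the residue of $g'$ times a polynomial in $g$, which is zero.

Let $x\pm z_j$ be the roots of $\gamma_1\oplus W$, where $z_0$ belongs to $\gamma_1$, and let $x\pm z$ be the roots of $\gamma_n$. Put $Z_j=\sinh^2z_j$, $Z=\sinh^2z$ and
$$\Psi(U,Z)=\psi(\sinh^2(x+z))+\psi(\sinh^2(x-z)).$$
For $\tau=0$ we have $f(2x)dx=dU$ and $f(x+z)f(x-z)=U-Z$. The residue lemma, with $B$ a point, shows that for $\tau=0$ the number $(\varphi(T\H P^n)Z^j)[\H P^n]$ is $\pm1$ for $j=n$ and zero otherwise. Differentiating the residue formula for $Y$ we find that $\pm\partial_\psi(Y)$ is the coefficient of $U^{-1}Z_0Z^n$ in
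\begin{equation}\label{var}
\frac{\Psi(U,U)-\sum_j\Psi(U,Z_j)}{\prod_j(U-Z_j)},
\end{equation}
expanded in powers of the $Z_j$. The variation of $\varphi(T\H P^n)$ does not contribute, because the denominator has at least two factors.

First take $W=\gamma_n\oplus\H^{k-2-n}$ with $0\leq n\leq k-2$. Let $\sum_j\theta_jU^{k-j}Z^j$ be the homogeneous part of $\Psi$ of degree $k$. The coefficient in question is
$$\sum_{j>n}\theta_j-\theta_1-(k-1-n)\theta_0.$$
All these numbers vanish, and taking differences gives
\begin{equation}\label{theta}
\theta_0=\theta_1=\ldots=\theta_{k-2}.
\end{equation}
The monomial $U^i$ contributes
$$2\sum_l\binom{2i}{2l}(U+UZ)^{i-l}(Z+UZ)^l$$
to $\Psi$. Hence, for $j\leq k/2$, the coefficient $\theta_j$ is a positive multiple of $\psi_{k-j}$ plus a linear combination of $\psi_{k-j+1},\ldots,\psi_k$. Consequently, for any series satisfying (\ref{theta}), the coefficient of $U^k$ determines those of $U^i$ for $k/2\leq i\leq k$.

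One such series is $\kappa=x\coth x-1=\sum_{i\geq1}\kappa_iU^i$. It belongs to the family of elliptic series $\sinh((1+\tau)x)/(1+\tau)$, so $\partial_\kappa$ vanishes on $\mathcal I$. From $2U(1+U)\,d\kappa/dU=U-\kappa$ we get $\kappa_1=1/3$ and $\kappa_{i+1}=-2i\kappa_i/(2i+3)$. In particular no $\kappa_i$ is zero. Thus there is a number $a$ with $\psi_i=a\kappa_i$ for $k/2\leq i\leq k$. As $i_0\geq k/2$, it remains to show $a=0$. This is clear if $\lceil k/2\rceil<i_0$, that is, unless $k=5,6,7$.

In these three cases put $i=i_0-1\in\{2,3\}$ and $n=k-1-i\in\{2,3\}$. Subtracting $a\kappa$ and discarding terms of degree $>k$, we may replace $\psi$ by the polynomial $-a(\kappa_1U+\ldots+\kappa_iU^i)$. Take $W=S^3\gamma_n\oplus\H^{i-2}$, where the third symmetric power $S^3\gamma_n$ has quaternionic rank two and roots $x\pm z$, $x\pm3z$. Put
$$Z'=\sinh^23z=9Z+24Z^2+16Z^3.$$
Now $\Psi(U,Z_j)$ has degree at most $i$ in $U$, while the denominator of (\ref{var}) has $i+1$ factors. So these terms do not contribute to the coefficient of $U^{-1}Z_0Z^n$. In $\Psi(U,U)=\psi(4U+4U^2)$ only powers $U^m$ with $m\geq i+2$ contribute, and since $i\leq3$ they come from the top term of $\psi$. Hence $\pm\partial_\psi(Y)$ is $4^ia\kappa_i$ times the coefficient of $Z^n$ in
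$$\sum_{l\geq1}\binom{i}{l+1}\big(Z^l+Z^{l-1}Z'+\ldots+Z'^{\,l}\big).$$
This coefficient is positive, and so $a=0$.\proofend

\begin{theorem}\label{main2}
Let $k\geq11$.
\begin{enumerate}
\item A rational linear combination of Pontryagin numbers is bounded on simply connected $\pi_2$-finite $4k$-manifolds with nonnegative sectional curvature and an effective isometric $S^1$-action if and only if it is a multiple of the signature.
\item Every class of signature zero in $\Omega_{4k}^{SO}\otimes\Q$ is a linear combination of simply connected $\pi_2$-finite biquotients. If $k$ is even, this holds for every class.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof:} We show that $\mathcal J$ contains all classes of degree $k$ and signature zero. The first statement then follows from (\ref{linear}) and Gromov's bound \cite{G}. The second follows because $X_1(F)\in\mathcal C$ and, for even $k$, the signature of $\H P^k$ is one.

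A class has signature zero exactly if its elliptic genus is divisible by $D$. By the bundle lemma it suffices to show that $\Phi(\mathcal J)$ contains all multiples of $D$ of degree $k$. We set $\eps=1$ and divide by $D$. The task is then to obtain all polynomials in $c$ of degree $\leq k-2$ which have the parity of $k$. Since we may multiply by $\H P^2$, we can use elements of $\mathcal J$ of degree $k,k-2,k-4,\ldots$

We have $s_ms_n=s_{m+n}+s_{|m-n|}$, with $s_0=2$, and $D\,\partial s_n/\partial c=n(s_{n+1}-s_{n-1})$. By the genus lemma the manifold $X_1(M_{n+2})$, of degree $n+3$, provides the polynomial
$$t_n=D^{-1}\frac{\partial}{\partial c}(D^2s_n)=(n+4)s_{n+1}-(n-4)s_{n-1}\qquad(n\geq3).$$
In particular $t_3=7s_4+s_2$ and $t_4=8s_5$. We may also multiply by $M_4$ and $M_5$, whose elliptic genera are nonzero multiples of
$$m_4=5s_4-4s_2-2\qquad\text{and}\qquad m_5=s_5-s_3.$$

Let $k\geq11$ be odd. Then $t_4,t_6,\ldots,t_{k-3}$ have the same span as $s_5,s_7,\ldots,s_{k-2}$. The products $m_4t_4$ and $m_5t_3$ arise in degree $11$. Modulo this span,
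$$\tfrac18m_4t_4\equiv5s_1-4s_3,\qquad m_5t_3\equiv s_3-s_1.$$
These are linearly independent, so we obtain $s_1$ and $s_3$ as well.

Let $k\geq12$ be even. Modulo the span of $t_3,t_5,\ldots,t_{k-3}$ each of $s_4,s_6,\ldots,s_{k-2}$ is a multiple of $s_2$. The first four are
$$s_4\equiv-\tfrac17s_2,\qquad s_6\equiv-\tfrac1{63}s_2,\qquad s_8\equiv-\tfrac1{231}s_2,\qquad s_{10}\equiv-\tfrac5{3003}s_2.$$
The products $m_4t_3$ and $m_5t_4$ arise in degrees $10$ and $12$, and
\begin{align*}
m_4t_3&=35s_8-23s_6-18s_4-25s_2+62\equiv62-\tfrac{15395}{693}s_2,\\
\tfrac18m_5t_4&=s_{10}-s_8-s_2+2\equiv2-\tfrac{2995}{3003}s_2.
\end{align*}
These are linearly independent, so we obtain $1$ and $s_2$ as well.\proofend

We do not claim that the dimension bounds are optimal. In particular, the construction gives no nonnegatively curved $\pi_2$-finite manifold with $\hat A\neq0$ in dimension $8$ or $12$.

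Our arguments also leave open whether the $\hat A$-genus vanishes on $\pi_2$-finite manifolds of strictly positive sectional curvature.

\end{document}
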